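\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the record laws for coverage thresholds and maximal spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose independent random points arrive one at a time in a compact region
$A\subset\R^d$. Penrose has shown that, among the first $n$ arrivals, the
number which lower the $k$-coverage threshold (or the maximal $k$-spacing) is
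asymptotic to $(c/2)(\ln n)^2$, almost surely and in mean. Here $c=1$, unless
boundary effects dominate, in which case $c=1-1/d$.

We prove his three theorems by one short argument, under weaker hypotheses on
the boundaries. Uniqueness of the largest hole in the sample comes from
differentiating its radius with respect to the sample points. Its probability
content is then determined by a union bound and Chebyshev's inequality.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent random points with a common density on a
compact set $A\subset\R^d$, and let $B\subset A$ be compact. Consider the open
balls which contain fewer than $k$ of $X_1,\ldots,X_n$. The greatest radius of
such a ball with centre in $B$ is the \emph{$k$-coverage threshold} of $B$. The
greatest volume of such a ball lying inside $A$ is the \emph{maximal
$k$-spacing}. In either problem we call the competing balls \emph{holes}. For
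limit distributions and strong laws for these quantities, see
\cite{DEMR,Janson,Janson2} and, for the effect of the boundary, \cite{MPCov}.

Both quantities are nonincreasing in $n$, and a time at which one of them
strictly decreases is a \emph{record time}. Penrose \cite{MPRec} proved that the
number $N_n$ of records up to time $n$ satisfies
\[
N_n\sim (c/2)(\ln n)^2 \quad\mbox{a.s.},
\]
with $c=1$ or $c=1-1/d$ according to whether the largest hole tends to lie in
the interior of $A$ or at its boundary. For comparison, an i.i.d.\ sequence with
a continuous distribution has about $\ln n$ records \cite{Renyi}. The purpose of
this paper is to give a simpler proof of Penrose's results.

We keep the plan of \cite{MPRec}. One shows that a record occurs just when the
new point falls in the largest hole, and that this hole has probability content,
or \emph{mass}, about $c(\ln n)/n$. One then sums over $n$ using a martingale
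theorem. Each of these steps is carried out differently here.

The first step requires the largest hole to be unique and to contain exactly
$k-1$ sample points. In \cite[Section 5]{MPRec}, uniqueness comes from a case
analysis of how a hole can be held in place by sample points and by the
boundary. We observe instead that the largest radius is a Lipschitz function of
the sample, and so is differentiable almost everywhere. Dilating the sample
shows that the gradient is non-zero, and a non-zero partial gradient determines
both the centre of the hole and the number of points in it
(Proposition \ref{p:unique}). The principle that differentiability of an optimal
value forces uniqueness of the optimizer is well known. Applied to the distance
from a closed set, it gives Erd\H{o}s's theorem \cite{Erdos} that nearest points
are almost everywhere unique. It has been used by Morris \cite{Morris} in
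ergodic optimization and by Wang \cite{Wang} for maximum likelihood estimators;
see Cox \cite{Cox} for related criteria.

For the second step, \cite{MPRec} takes the strong laws for the radius from
\cite{MPCov}, and then finds, in each situation separately, the limiting density
at the centre of the hole and the position of that centre relative to the
boundary. We bound the masses of \emph{all} holes from above, and the largest
radius from below. These bounds meet in one chain of inequalities,
\eqref{e:chain}, which gives the mass of the largest hole in every case. The
covering and packing arguments behind the two bounds are of a standard kind
(compare \cite{MPCov}), and measuring balls by mass rather than radius is also
the viewpoint of \cite{GHW}.

Finally, the two bounds fail only with polynomially small probability. After
multiplication by $(\ln n)/n$ such errors are summable, so the third step needs
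no subsequence or uniform integrability argument. We use no results from
\cite{MPCov,MPRec}. Beyond elementary facts, we need only Rademacher's theorem
and L\'evy's form of the Borel--Cantelli lemma, each stated where it is used.

\section{Statement of results}

Fix $d,k\in\N$. Let $B\subset A\subset\R^d$ be non-empty compact sets, each
equal to the closure of its interior; the interiors are denoted $B^o$ and $A^o$.
Let $X_1,X_2,\ldots$ be independent with common distribution $\mu$, having a
density $f$ which is continuous on $A$ and zero outside $A$. Put
\[
f_0:=\min_{B}f,\qquad f_1:=\min_{\partial A}f,
\]
and assume that $f_0>0$.

For $d\ge2$ we write $\partial A\in C^1$ if, near each of its points,
$\partial A$ is a rotated graph of a continuously differentiable function of
$d-1$ variables. For $d=1$ this notation means that $A$ is a finite union of
intervals.

Given $\bx=(x_1,\ldots,x_n)\in(\R^d)^n$ with $n\ge k$, and $y\in\R^d$, let
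$D_k(y,\bx)$ be the $k$th smallest of the Euclidean distances $\|y-x_i\|$. With
$\bX_n:=(X_1,\ldots,X_n)$, set
\begin{equation}
R_{n,k}:=\max_{y\in B}D_k(y,\bX_n),\qquad
\tR_{n,k}:=\max_{y\in A}\min\{D_k(y,\bX_n),\dist(y,\partial A)\}.
\label{e:defR}
\end{equation}
Then $R_{n,k}$ is the $k$-coverage threshold of $B$, and $\theta\tR_{n,k}^d$ is
the maximal $k$-spacing, where $\theta$ is the volume of the unit ball.

For a nonincreasing random sequence $(\rho_n)_{n\ge k}$, define the number of
records up to time $n$ and the time of the $m$th record by
\[
N_n:=1+\sum_{i=k}^{n-1}\mathbf 1_{\{\rho_{i+1}<\rho_i\}},\qquad
\nu_m:=\inf\{n\ge k:N_n=m\}.
\]
We say that $(\rho_n)$ \emph{obeys the record law with constant $c$} if, as
$n\to\infty$,
\begin{align}
\E[N_n]&\sim (c/2)(\ln n)^2; \label{e:mean}\\
N_n&\sim (c/2)(\ln n)^2\quad\mbox{a.s.}; \label{e:as}\\
\nu_n^{1/\sqrt n}&\to\exp\big(\sqrt{2/c}\,\big)\quad\mbox{a.s.} \label{e:times}
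\end{align}

\begin{theo}[Coverage of an interior set]\label{t:int}
If $B\subset A^o$, then $(R_{n,k})_{n\ge k}$ obeys the record law with
constant $1$.
\end{theo}

\begin{theo}[Maximal spacings]\label{t:spac}
Let $B=A$. If $A$ is convex or $\partial A\in C^1$, then $(\tR_{n,k})_{n\ge k}$
obeys the record law with constant $1$.
\end{theo}

\begin{theo}[Coverage of the whole region]\label{t:all}
Let $B=A$ and $\partial A\in C^1$. Then $(R_{n,k})_{n\ge k}$ obeys the record
law with constant $1$ if $1/f_0>(2-2/d)/f_1$, and with constant $1-1/d$ if
$1/f_0<(2-2/d)/f_1$.
\end{theo}

In Theorem \ref{t:spac}, taking $B=A$ serves only to define $f_0$. These results
contain Theorems 1, 2 and 3 of \cite{MPRec}. There the first theorem has the
extra hypothesis that $\partial B$ has Hausdorff dimension less than $d$, and the
other two have $C^{1,1}$ in place of $C^1$. Like \cite{MPRec}, we do not treat
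the case $1/f_0=(2-2/d)/f_1$ of the third.

\section{A general lemma}

Set $a_n:=(\ln n)/n$. A statement depending on $n$ is said to hold \emph{with
high probability} (w.h.p.) if it holds outside an event of probability
$O(n^{-\delta})$, for some $\delta>0$. The following lemma takes the place of
\cite[Lemma 1]{MPRec}.

\begin{lemm}\label{l:general}
Let $(\rho_n)_{n\ge k}$ be nonincreasing and adapted to a filtration $(\cF_n)$,
and put $p_n:=\Pr[\rho_{n+1}<\rho_n\mid\cF_n]$. Let $c\in(0,1]$. Suppose that
\begin{equation}
\sum_{n\ge k}\Pr[p_n>3a_n]<\infty, \label{e:tail}
\end{equation}
and that for each $\eps>0$,
\begin{equation}
|p_n-ca_n|\le\eps a_n\quad\mbox{w.h.p.} \label{e:conc}
\end{equation}
Then $(\rho_n)$ obeys the record law with constant $c$.
\end{lemm}

\begin{proof}
Let $S_n:=\sum_{i=k}^{n-1}p_i$ and $T_n:=\sum_{i=k}^{n-1}a_i$. Comparison with
an integral gives $T_n\sim\frac12(\ln n)^2$. Fix $\eps>0$ and put
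$Z_n:=(|p_n-ca_n|-\eps a_n)^+$. Then $Z_n\le1$ always, and $Z_n\le3a_n$ when
$p_n\le3a_n$. Hence
\[
\E[Z_n]\le 3a_n\Pr[Z_n>0]+\Pr[p_n>3a_n],
\]
which is summable by \eqref{e:conc} and \eqref{e:tail}. Thus $Z:=\sum_nZ_n$ has
finite mean, and $|S_n-cT_n|\le\eps T_n+Z$ for all $n$. As $\eps$ is arbitrary,
$S_n/T_n\to c$ almost surely and in $L^1$. Since $\E[N_n]=1+\E[S_n]$, we have
\eqref{e:mean}.

L\'evy's Borel--Cantelli lemma \cite[Section 12.15]{Williams} says that for
events $E_i\in\cF_{i+1}$, the ratio of $\sum_{i<n}\mathbf 1_{E_i}$ to
$\sum_{i<n}\Pr[E_i\mid\cF_i]$ tends to $1$ almost surely on the event that the
latter sum diverges. So $N_n\sim S_n$ a.s., which gives \eqref{e:as}. In
particular the $\nu_m$ are a.s.\ finite and tend to infinity. Putting $n=\nu_m$
in \eqref{e:as} gives $m\sim(c/2)(\ln\nu_m)^2$, which is \eqref{e:times}.
\end{proof}

\section{Preliminaries}

\subsection{Notation and terminology}

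From now on we assume the hypotheses of one of the three theorems (including,
for Theorem \ref{t:all}, one of the two strict inequalities). All balls are
open, and $U(y,r)$ is the ball with centre $y$ and radius $r$.

In the setting of Theorem \ref{t:int} or \ref{t:all}, call a ball
\emph{admissible} if its centre is in $B$. In the setting of Theorem
\ref{t:spac}, call it admissible if it is contained in $A$. A \emph{hole} of
$\bx=(x_1,\ldots,x_n)$, $n\ge k$, is an admissible ball containing $x_i$ for
fewer than $k$ indices $i$. Shrinking a hole about its centre gives another
hole.

Let $\rho(\bx)$ be the greatest radius of a hole of $\bx$, and call any hole of
this radius a \emph{largest hole}. The ball $U(y,r)$ contains fewer than $k$
points exactly when $r\le D_k(y,\bx)$, so $\rho(\bx)$ is given by the
appropriate formula in \eqref{e:defR}, with $\bx$ for $\bX_n$. The maximum is
attained by compactness, and is positive because $B^o\ne\varnothing$. We shall
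apply Lemma \ref{l:general} to $\rho_n:=\rho(\bX_n)$, which is $R_{n,k}$ or
$\tR_{n,k}$, with $\cF_n:=\sigma(X_1,\ldots,X_n)$.

An admissible ball has \emph{type $1$} if its closure meets $\partial A$.
Otherwise its closure lies in $A^o$, and it has \emph{type $0$}. To the two types
we attach the constants
\[
c_0:=1,\quad g_0:=f_0;\qquad\quad c_1:=1-\frac1d,\quad
g_1:=\begin{cases}f_0&\mbox{for Theorems \ref{t:int} and \ref{t:spac},}\\
f_1/2&\mbox{for Theorem \ref{t:all}.}\end{cases}
\]
Informally, there is room for about $r^{-dc_j}$ disjoint balls of type $j$ and
radius $r$, and $g_j$ is a lower bound for their mass per unit volume. Both $g_j$
are positive, and our hypotheses ensure that $c_0/g_0\ne c_1/g_1$. Let $j_*$ be
the type with the larger ratio $c_j/g_j$, and set
\[
c:=c_{j_*},\qquad g:=g_{j_*}.
\]
Thus $j_*=1$ in the second case of Theorem \ref{t:all} (which forces $d\ge2$),
and $j_*=0$ otherwise. In every case $c\in(0,1]$ is the constant claimed in the
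theorem.

\subsection{Geometrical preliminaries}

\begin{lemm}[Volumes near the boundary]\label{l:vol}
As $r\downarrow0$, the following hold.

(i) If $A$ is convex or $\partial A\in C^1$, the $r$-neighbourhood of
$\partial A$ has volume $O(r)$.

(ii) If $\partial A\in C^1$, the volume of $U(y,r)\cap A$ is at least
$(\frac12-o(1))\theta r^d$ uniformly over $y\in A$, and at most
$(\frac12+o(1))\theta r^d$ uniformly over $y\in\partial A$.
\end{lemm}

\begin{proof}
Both parts are clear for $d=1$, so let $d\ge2$.

(i) The boundary is covered by finitely many rotated graphs of Lipschitz
functions on cubes in $\R^{d-1}$, hence by $O(r^{1-d})$ balls of radius $r$. The
concentric balls of radius $2r$ cover the neighbourhood.

(ii) Since $A$ is the closure of $A^o$, it lies locally on exactly one side of
the graph describing $\partial A$. So near each boundary point we have
$A=\{\psi\ge0\}$ and $\partial A=\{\psi=0\}$, where $\psi$, the signed height
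over the graph, is $C^1$ with $\|\nabla\psi\|\ge1$. Uniformly for $y$ in a small
compact neighbourhood of that boundary point and $\|v\|<r$,
\[
\psi(y+v)=\psi(y)+\nabla\psi(y)\cdot v+o(r).
\]
Therefore, apart from a slab of width $o(r)$, the set $U(y,r)\cap A$ contains a
half of $U(y,r)$ if $\psi(y)\ge0$, and equals that half if $\psi(y)=0$. The
interiors of finitely many such neighbourhoods cover $\partial A$. For small $r$,
every $y\in A$ outside them has $U(y,r)\subset A$.
\end{proof}

\begin{lemm}[Masses of small balls]\label{l:mass}
Let $\eps\in(0,1)$. There is $\gamma>0$ such that for all sufficiently small $r$:

(i) every admissible ball of type $j$ and radius $r$ has mass at least
$(1-\eps)g_j\theta r^d$;

(ii) there are at least $\gamma r^{-dc}$ disjoint admissible balls of radius $r$,
each of mass at most $(1+\eps)g\theta r^d$.
\end{lemm}

\begin{proof}
(i) A ball of radius $r$ which is centred in $B$ and contained in $A$ has mass at
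least $(f_0-o(1))\theta r^d$, by uniform continuity of $f$. This accounts for all
small admissible balls except those of type $1$ in Theorem \ref{t:all}. On the
intersection of such a ball with $A$ we have $f\ge f_1-o(1)$, and Lemma
\ref{l:vol}(ii) gives the claim.

(ii) Suppose $j_*=0$. The open set $\{y\in B^o:f(y)<(1+\eps)f_0\}$ is non-empty,
because $B^o$ is dense in $B$. Pack the balls into a fixed cube inside this set.

Suppose $j_*=1$. Choose $z\in\partial A$ with $f(z)=f_1$, and a neighbourhood of
$z$ on which $f<(1+\eps/2)f_1$. In a smaller neighbourhood, lift a grid of mesh
$2r$ from $\R^{d-1}$ to the graph describing $\partial A$. This gives at least
$\gamma r^{1-d}$ points of $\partial A$ at mutual distances at least $2r$. By
Lemma \ref{l:vol}(ii), the balls of radius $r$ around them are as required.
\end{proof}

\subsection{Probabilistic preliminaries}

Put $s_n:=n^{-1/d}(\ln n)^2$. This will serve as a crude bound on the radius of a
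hole.

\begin{lemm}[No hole is too heavy]\label{l:upper}
(i) Fix $t>0$ and $j\in\{0,1\}$. Outside an event of probability at most
$n^{c_j-t+o(1)}$, every hole of $\bX_n$ of type $j$ and radius at most $s_n$ has
mass less than $ta_n$.

(ii) Outside an event of probability at most $n^{-2+o(1)}$, every hole of
$\bX_n$ has radius less than $s_n$ and mass less than $3a_n$.
\end{lemm}

\begin{proof}
(i) Let $n$ be large and put $h:=1/(ns_n^{d-1})$. Then $h\le s_n$, and both $h$
and $s_n$ are $n^{-1/d+o(1)}$. Let $H=U(y,r)$ be any admissible ball of type $j$
with $r\le s_n$ and $\mu(H)\ge ta_n$. Round it to
\[
H':=U\big(y',(\lfloor r/h\rfloor-d)h\big),
\]
where $y'$ is a point of $h\Z^d$ nearest to $y$ (a ball of non-positive radius
being empty). Since $\|y-y'\|\le dh$, we have $H'\subset H$. The radii differ by
at most $(d+1)h$ and $f$ is bounded, so
$\mu(H\setminus H')=O(s_n^{d-1}h)=O(1/n)$. Thus, for a constant $C$ not depending
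on $n$ or $H$,
\[
\mu(H')\ge q:=(t\ln n-C)/n .
\]

Let $\cG$ be the (non-random) family of all balls $H'$ arising in this way. We
claim that $|\cG|\le n^{c_j+o(1)}$. There are at most $s_n/h=n^{o(1)}$ possible
radii, and $O(h^{-d})$ possible centres since $A$ is bounded. This proves the
claim for $j=0$. Let $j=1$. In the setting of Theorem \ref{t:int}, $\cG$ is
empty for large $n$. In the other settings, the cubes of side $h$ around the
possible centres have disjoint interiors and lie within distance $O(s_n)$ of
$\partial A$. By Lemma \ref{l:vol}(i) their number is $O(s_nh^{-d})$, which is
at most $n^{1-1/d+o(1)}$, as claimed.

If some $H$ as above is a hole, then some member of $\cG$ contains fewer than $k$
sample points. For a given member, this has probability at most
\[
\Pr[\mathrm{Bin}(n,q)<k]\le k(nq)^{k-1}e^{-(n-k)q}=n^{-t+o(1)},
\]
and the union bound gives (i).

(ii) For large $n$, every admissible ball of radius $s_n$ has mass at least
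$3a_n$, by Lemma \ref{l:mass}(i). Any hole of greater radius can be shrunk to
radius $s_n$. So if the conclusion of (ii) fails, there is a hole of radius at
most $s_n$ and mass at least $3a_n$. Now apply (i) to both types with $t=3$.
\end{proof}

\begin{lemm}[Some hole is wide]\label{l:lower}
Let $\eps\in(0,1)$. Then $g\theta\rho_n^d\ge(1-\eps)ca_n$ w.h.p.
\end{lemm}

\begin{proof}
Define $r$ by $g\theta r^d=(1-\eps)ca_n$. For large $n$, Lemma \ref{l:mass}(ii)
provides at least $n^{c-o(1)}$ disjoint admissible balls of radius $r$, each of
mass at most $(1-\eps^2)ca_n$. Let $V$ be the number of them which contain no
point of $\bX_n$. Then
\[
\E[V]\ge n^{c-o(1)}\big(1-(1-\eps^2)ca_n\big)^n=n^{c\eps^2-o(1)}.
\]
Two disjoint balls of masses $u$ and $u'$ are both empty with probability
$(1-u-u')^n\le(1-u)^n(1-u')^n$. Hence $\mathrm{Var}[V]\le\E[V]$, and
Chebyshev's inequality gives $\Pr[V=0]\le1/\E[V]$. If $V>0$ then $\rho_n\ge r$.
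\end{proof}

\section{Uniqueness of the largest hole}

Call an admissible ball \emph{expandable} if some larger concentric ball is also
admissible. In the setting of Theorem \ref{t:int} or \ref{t:all}, every
admissible ball is expandable. In the setting of Theorem \ref{t:spac}, every ball
of type $0$ is expandable. The next result is deterministic, and uses no
regularity of $\partial A$ or $\partial B$.

\begin{prop}\label{p:unique}
Let $n\ge k$. Suppose that $\rho$ is differentiable at $\bx\in(\R^d)^n$, and that
some largest hole of $\bx$ is expandable. Then $\bx$ has only one largest hole,
and this hole contains exactly $k-1$ of $x_1,\ldots,x_n$.
\end{prop}

\begin{proof}
Put $r:=\rho(\bx)>0$ and let $U(y,r)$ be an expandable largest hole. Let $\bx^t$
be the configuration with points $x_i+t(x_i-y)$, $1\le i\le n$. For small $t>0$
the ball $U(y,(1+t)r)$ is a hole of $\bx^t$, so $\rho(\bx^t)\ge\rho(\bx)+tr$.
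Therefore $\nabla\rho(\bx)\ne0$. Fix an index $i$ such that
\[
w:=\nabla_{x_i}\rho(\bx)\ne0 .
\]

Now let $H=U(z,r)$ be any largest hole of $\bx$, and take any $v\in\R^d$ with
$v\cdot w<0$. For all small $t>0$, moving $x_i$ to $x_i+tv$ brings $\rho$ below
$r$, so that $H$ ceases to be a hole. Only one point has moved. Hence $H$
contains exactly $k-1$ points of $\bx$, and moreover
\[
x_i\notin H,\qquad x_i+tv\in H\quad\mbox{for all small }t>0 .
\]
Letting $t\downarrow0$ shows that $\|x_i-z\|=r$. Expanding
$\|x_i-z+tv\|^2<r^2$ then gives $v\cdot(x_i-z)<0$. As this holds whenever
$v\cdot w<0$, the vector $x_i-z$ is a positive multiple of $w$. Thus
\[
z=x_i-r\,w/\|w\|,
\]
and the right hand side does not depend on the choice of $H$.
\end{proof}

\begin{lemm}[The probability of a record]\label{l:record}
Let $n\ge k$. Almost surely, every largest hole $H$ of $\bX_n$ satisfies
$p_n\le\mu(H)$, with equality if $H$ is expandable.
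\end{lemm}

\begin{proof}
By independence, $p_n=\mu(\{x:\rho(\bX_n,x)<\rho_n\})$. Adding a point
$x\notin H$ leaves $H$ a hole and so does not lower $\rho$. This gives the
inequality.

If each point of $\bx$ moves by at most $\delta$, then each $D_k(y,\bx)$ changes
by at most $\delta$, and by \eqref{e:defR} so does $\rho(\bx)$. Thus $\rho$ is
Lipschitz on $(\R^d)^n$. Rademacher's theorem \cite[Theorem 9.60]{RW} says that a
Lipschitz function on a Euclidean space is differentiable Lebesgue-almost
everywhere. Since $\bX_n$ has a density, $\rho$ is almost surely differentiable
at $\bX_n$.

Suppose this is so, and that $H$ is expandable. By Proposition \ref{p:unique},
$H$ is the only hole of radius $\rho_n$, and it contains $k-1$ sample points.
Adding a point $x\in H$ destroys this hole and creates no new ones. As the
maximum defining $\rho(\bX_n,x)$ is attained, it follows that
$\rho(\bX_n,x)<\rho_n$. Hence $p_n=\mu(H)$.
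\end{proof}

\section{Proof of Theorems \ref{t:int}, \ref{t:spac} and \ref{t:all}}

\begin{proof}
We check the two conditions of Lemma \ref{l:general}. Lemmas \ref{l:record} and
\ref{l:upper}(ii) give $\Pr[p_n>3a_n]\le n^{-2+o(1)}$, and hence \eqref{e:tail}.

The type $j\ne j_*$ satisfies $c_j<cg_j/g$. So for all small enough $\eps>0$,
\begin{equation}
c_j+\eps<(1-\eps)^2\,cg_j/g\qquad\mbox{for }j\ne j_* . \label{e:gap}
\end{equation}
Fix such an $\eps$. By Lemma \ref{l:upper}(ii), w.h.p.\ $\rho_n<s_n$, and
$s_n\to0$. Therefore w.h.p.\ every largest hole $H$ of $\bX_n$ satisfies, with
$j$ denoting its type,
\begin{equation}
(1-\eps)^2\,\frac{cg_j}{g}\,a_n\;\le\;(1-\eps)g_j\theta\rho_n^d
\;\le\;\mu(H)\;\le\;(c_j+\eps)a_n . \label{e:chain}
\end{equation}
The first inequality is Lemma \ref{l:lower}, the second is Lemma
\ref{l:mass}(i), and the third is Lemma \ref{l:upper}(i), applied to each type
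with $t=c_j+\eps$.

By \eqref{e:gap}, the chain \eqref{e:chain} can hold only if $j=j_*$. It then
gives $|\mu(H)-ca_n|\le2\eps a_n$. It also follows that $H$ is expandable: this
is automatic for Theorems \ref{t:int} and \ref{t:all}, while for Theorem
\ref{t:spac} we have $j=j_*=0$. So $p_n=\mu(H)$ by Lemma \ref{l:record}, and
we conclude that $|p_n-ca_n|\le2\eps a_n$ w.h.p. As $\eps$ can be taken
arbitrarily small, this is \eqref{e:conc}. By Lemma \ref{l:general}, $(\rho_n)$
obeys the record law with constant $c$, which proves all three theorems.
\end{proof}

\end{document}
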